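# Exact roughness fluctuations of an aging elastic line in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the distribution of the two-time global roughness of a solid-on-solid line with heat-bath dynamics in a quenched random potential. The result is rigorous and holds at every temperature, for long lines at waiting times in a window of scales exponential in their length. The line then moves as the particle of the one-dimensional trap model, and its averaged roughness ages as a function of $t/t_w$. The distribution obeys the scaling form proposed by Bustingorry *et al.* The scaling function is an explicit mixture of a delta peak and the Edwards-Wilkinson law, and depends only on the distance from saturation.

---

The distribution of a global observable often says more about a relaxation mechanism than its average does. The roughness of an interface is the standard example. Its scaled distribution is known exactly for the Edwards-Wilkinson (EW) line and helps to tell universality classes apart [1].

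Much less is known when quenched disorder makes the relaxation glassy. An elastic line in a random potential ages [2]. Bustingorry *et al.* [3] proposed, and tested by simulation, that the distribution of its two-time roughness obeys
$$\langle w^2\rangle\,p(w^2)=\Phi\big(w^2/\langle w^2\rangle;\nu_1,\nu_2,T\big).\tag{1}$$
Here $\nu_1$ is a function of $t/t_w$, and $\nu_2=\langle w^2\rangle/\langle w^2\rangle_\infty$ measures the distance from saturation. This form was later derived for the clean EW line [4] and tested numerically for the clean Kardar-Parisi-Zhang (KPZ) line [5]. With disorder, simulations and scaling arguments point to a crossover from algebraic to logarithmic growth [6]. To our knowledge, neither (1) nor $\Phi$ has been derived for a line in a short-range random potential in finite dimension.

In this Letter we prove (1) and compute $\Phi$ for the lattice model of [3], at every temperature, in a *late aging regime*. The times are exponential in the length of the line. They are far longer than the ones simulated in [3], and we prove nothing about that earlier regime. We show that the whole line becomes the particle of the one-dimensional trap model [7,8]. Hopping between minima has long been used to interpret the aging of polymers [2,9], and trap dynamics has been derived for mean-field spin glasses and for a particle in a log-correlated landscape [10]. Here we obtain both the traps and the motion between them from the single-segment dynamics of a short-range model.

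We take a sample of infinite transverse size. A configuration is $x\in\mathbb Z^L$ with $|x_y-x_{y-1}|\le1$. Its weight is $m(x)=\prod_y\omega(y,x_y)$, where $\omega=e^{-V/T}$, the $V$'s are independent and uniform in $[-1,1]$, and $0<T<\infty$. Time is continuous. Each segment attempts each of the moves $\pm1$ at rate $1/2$, and an allowed move $x\to x'$ is accepted with probability $m(x')/[m(x)+m(x')]$. The initial configuration has $x_1=0$ and is otherwise arbitrary. It may depend on the disorder, as it does after a quench. With $\delta x_y=x_y-L^{-1}\sum_{y'}x_{y'}$, the roughness is
$$w^2(t,t_w)=L^{-1}\sum_y|\delta x_y(t)-\delta x_y(t_w)|^2 .\tag{2}$$
Angular brackets average over noise and disorder, while $\mathbb E$ and $\mathbb P$ refer to the disorder.

The time scales are fixed by static quantities. Let $Z_k(x,z)$ be the total weight of the $k$-step paths from $x$ to $z$, the first site being unweighted. For $0<n\le1$ set
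$$\psi(n)=\lim_k\frac1k\ln\sum_z\mathbb E\,Z_k(0,z)^n,\qquad f=\lim_k\frac1k\,\mathbb E\ln\sum_zZ_k(0,z).\tag{3}$$
The first sum is submultiplicative, so its limit is an infimum. With $\psi(0)=0$, the function $\psi$ is convex and Lipschitz, and $\psi(n)\ge nf$. Let $[0,n_0]$ be the largest initial interval on which it is linear. We shall see that $n_0<1$, and that $\psi$ is analytic with $\psi''>0$ on $(n_0,1)$. On that interval
$$I(n)=n\psi'(n)-\psi(n),\qquad b(n)=I(n)+\psi'(n)-f\tag{4}$$
are therefore positive and increasing, and $b$ covers a non-empty interval $(b_0,b_1)$. *We fix $n\in(n_0,1)$ and $\tau>1$, and let $L\to\infty$ with $L^{-1}\ln t_w\to b(n)$ and $t=\tau t_w$.*

The limit is described by the Fontes-Isopi-Newman diffusion [8]. Let $\varrho=\sum_iv_i\delta_{z_i}$, where the $(z_i,v_i)$ are Poisson points of intensity $dz\,nv^{-n-1}dv$. Let $Y$ be the diffusion started at $0$ with Dirichlet form $\int F'^2dz$ on $L^2(\varrho)$. At any fixed positive time it sits on an atom of $\varrho$. Its aging function
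$$\mathcal A_n(\tau)=\mathrm{Prob}(Y_\tau\ne Y_1)\tag{5}$$
goes from $0$ to $1$ as $\tau$ goes from $1$ to $\infty$ [8]. It is continuous and increasing, because return probabilities of a reversible process are mixtures of exponentials.

*Our result is that there is a constant $\sigma=\sigma(n,T)>0$ such that, in law and in the uniform norm as a function of $y/L$,*
$$\frac{\delta x_y(t)-\delta x_y(t_w)}{\sqrt L}\ \Longrightarrow\ \mathbf 1_{\{Y_\tau\ne Y_1\}}\,\sqrt2\,\sigma\Big[W(y/L)-\int_0^1W\Big],\tag{6}$$
*where $W$ is a standard Brownian motion independent of $Y$. All moments of the uniform norm of the left side stay bounded. Jointly, $(x_1(t_w),x_1(t))/R\Rightarrow(Y_1,Y_\tau)$ for a deterministic $R=e^{LI(n)+o(L)}$.*

The averaged roughness follows at once:
$$\langle w^2(t,t_w)\rangle\sim\langle w^2\rangle_\infty\,\mathcal A_n(t/t_w),\qquad\langle w^2\rangle_\infty=\sigma^2L/3 .\tag{7}$$
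The saturation value is here the plateau reached when $\tau\to\infty$ after $L\to\infty$. Thus $\nu_2\to\mathcal A_n(\tau)$, which takes every value in $(0,1)$.

For the fluctuations, (6) shows that (1) holds, in distribution and for all moments, with
$$\boxed{\ \Phi(X;\nu_1,\nu_2,T)=(1-\nu_2)\,\delta(X)+\nu_2^2\,\Phi_{EW}(\nu_2X)\ }\tag{8}$$
The function $\Phi_{EW}$ is the saturated EW law for free ends. It is the density of $6\int_0^1(W-\int W)^2$, and expanding in cosine modes gives
$$\int_0^\infty e^{-\beta X}\Phi_{EW}(X)\,dX=\Big(\frac{\sqrt{12\beta}}{\sinh\sqrt{12\beta}}\Big)^{1/2}.\tag{9}$$
Both $\nu_1$ and $T$ have dropped out. By (6), the maximum of $\delta x_y(t)-\delta x_y(t_w)$ is a similar mixture, built on the Brownian maximal height [11]. Scaling of the maximal height was also conjectured in [3].

We now turn to the proof. Its static part describes the deep valleys, and its dynamic part describes the motion between them. The constants $c,C,\gamma>0$ do not depend on $L$ and may change from line to line. We write $|\rho|=\sum_x\rho(x)$, and we often use $(\sum a_i)^p\le\sum a_i^p$ for $p\le1$.

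That $n_0<1$ follows from the fractional moment argument of [12]. The variable $\tilde Z=e^{-k\psi(1)}\sum_zZ_k(0,z)$ is the density of a law $\mathbb P^*$ under which $V$ is tilted, with mean $-c_0<0$, along a uniformly chosen path. Let $A$ be the event that the sum of $V$ over $1\le y\le k$, $|x|\le k^{2/3}$ is below $-c_0k/2$. The Cauchy-Schwarz and Hoeffding inequalities give
$$\mathbb E\,\tilde Z^{1/2}\le\mathbb P(A)^{1/2}+\mathbb P^*(A^c)^{1/2}\le Ce^{-ck^{1/3}}.$$
Hence $\sum_z\mathbb E Z_k(0,z)^{1/2}<e^{k\psi(1)/2}$ for large $k$, and $\psi(1/2)<\psi(1)/2$.

The statics rests on one estimate. Put $\alpha=n/2$ and $\lambda=e^{\psi(n)}$. Since $n>n_0$, we have $2\psi(\alpha)<\psi(n)$. Let $\Delta_k(x,x')$ be the total weight of the pairs of $k$-step paths that start at $x\neq x'$ and share no site. We claim that, uniformly in $x,x'$,
$$\mathbb E\,\Delta_k(x,x')^\alpha\le C\lambda^ke^{-\gamma k}.\tag{10}$$

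Choose $q$ with $(\sum_z\mathbb EZ_q(0,z)^\alpha)^2<\lambda^q$. Cut the steps into $J$ stretches of length $3K$, with $K$ a large multiple of $q$; leftover steps cost a constant. Call a stretch *open* if the first path can be redrawn in it, with fixed ends, so as to meet the second. This is possible if the paths come within $2q$ in the middle third and the first path moves by at most $K-2q$ over each outer third.

Define the *size* of a family of pairs with given starting points as the sum, over end points, of $\mathbb E(\text{total weight})^\alpha$. Uniform bounds on sizes multiply under concatenation. There are three cases for a third.

- With no constraint, its size is at most $\lambda^Ke^{o(K)}$, by Cauchy-Schwarz.
- If the paths stay more than $2q$ apart, its size is at most $(\sum_z\mathbb EZ_q(0,z)^\alpha)^{2K/q}$, since over each $q$ steps they see independent disorder.
- If the first path moves by more than $K-2q$, it has $e^{o(K)}$ possible shapes, and the size is at most $(\lambda\,\mathbb E\omega^n)^{K/2}e^{o(K)}$. Here $\mathbb E\omega^n<\lambda$, because supermultiplicativity gives $\lambda^2\ge\mathbb EZ_2(0,0)^n>(\mathbb E\omega^n)^2$.

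For large $K$, a stretch that is not open thus has size at most $\lambda^{3K}/e$. Any stretch has size at most $C_K\lambda^{3K}$. For small $\epsilon$, summing over the positions of the open stretches shows that the pairs with fewer than $\epsilon J$ of them have size at most $\lambda^ke^{-J/2}$.

For the other pairs, fix the second path and the positions of the first at the ends of the stretches. This determines which stretches are open. The pieces of the first path are then independent, and each open one meets the second path with probability at least $c_K$, since the weights are bounded. Non-meeting pairs of this kind carry at most a fraction $(1-c_K)^{\epsilon J}$ of the weight of all pairs. That weight has $\alpha$-th moment at most $\lambda^ke^{o(k)}$, which proves (10).

We exploit (10) with the transfer operator method for products of random matrices [13], adapted to infinite matrices and a marked path. Let $\mathcal X$ be the set of $\rho:\mathbb Z\to[0,\infty)$ with $\rho(0)=1$ and $U(\rho)=\sum_x\rho(x)^\alpha<\infty$. It is complete and separable for the metric $d=\sum_x|\rho(x)-\rho'(x)|^\alpha$. Let $\iota$ be the indicator of the origin, and put
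$$D(\rho,\rho')=\sum_{x,x'}|\rho(x)\rho'(x')-\rho(x')\rho'(x)|^\alpha ,$$
so that $d\le D\le2U(\rho)d$ and $D(\rho,\iota)\le2U(\rho)$. Let $\mathcal B$ be the Banach space with norm $\|\varphi\|=[\varphi]+|\varphi|_U$, where $[\varphi]=\sup|\varphi(\rho)-\varphi(\rho')|/D(\rho,\rho')$ and $|\varphi|_U=\sup|\varphi|/U$. It contains $U$, and also $\varphi_s(\rho)=|\rho|^{s-1}$ for $\mathrm{Re}\,s<1$.

For $|z|\le k$ write $a=(\rho Z_k)(z)$ and $\rho^z=(\rho Z_k)(z+\cdot)/a$. Let $a'$ be the value of $a$ for $\rho'$, and note that $a,a'\ge a_0=Z_k(0,z)$. The formula
$$S_{s,\theta}^k\varphi(\rho)=\sum_z\mathbb E\big[a_0\,a^{s-1}e^{\theta z}\varphi(\rho^z)\big]\tag{11}$$
defines the powers of an operator $S_{s,\theta}$. We abbreviate $S=S_{n,0}$.

Exchanging the tails of two paths at their first common site shows that every $2\times2$ minor of $Z_k$ with rows $x,x'$ is at most $\Delta_k(x,x')$ in modulus. The Cauchy-Binet formula, the bound $(aa')^\alpha\ge a_0^n$ and (10) give
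$$\sum_z\mathbb E\big[a_0^n\,D(\rho^z,\rho'^z)\big]\le C\lambda^ke^{-\gamma k}D(\rho,\rho').\tag{12}$$
We also need to control the change of the factor $a^{s-1}$. We have
$$|a^{s-1}-a'^{s-1}|\le C_k\sum_{|x-z|\le k}|\rho(x)-\rho'(x)|^\alpha,\qquad U(\rho^z)\le C_kU(\rho)/a^\alpha .$$
The identity
$$\rho(x')[\rho(x)-\rho'(x)]=\rho(x)[\rho(x')-\rho'(x')]+[\rho(x)\rho'(x')-\rho(x')\rho'(x)]$$
gives $U(\rho)|\rho(x)-\rho'(x)|^\alpha\le(1+\rho(x)^\alpha)D\le C_ka^\alpha D$ when $|x-z|\le k$. So $|a^{s-1}-a'^{s-1}|\,U(\rho^z)\le C_kD$.

It follows that $S_{s,\theta}$ is locally bounded on $\mathcal B$ for $\mathrm{Re}\,s<1$. Being pointwise analytic in $(s,\theta)$, it is analytic in norm. For $\mathrm{Re}\,s=n$ we obtain
$$[S_{s,0}^k\varphi]\le C\lambda^ke^{-\gamma k}[\varphi]+C_k|\varphi|_U,\tag{13}$$
$$|S_{s,0}^k\varphi|\le C\lambda^ke^{-\gamma k}[\varphi]\,U+C_k\sup_{\mathcal K_k}|\varphi| .\tag{14}$$
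The second line uses (12) with $\rho'=\iota$, and $\mathcal K_k$ is the compact set of possible values of $\iota^z$.

Iterating (14) for $\varphi=U$, with $S^j1\le\lambda^je^{o(j)}$, gives $S^jU\le\lambda^je^{o(j)}U$. Iterating (13) then gives $\|S_{s,0}^j\varphi\|\le\lambda^j(Ce^{-cj}\|\varphi\|+e^{o(j)}|\varphi|_U)$. We apply this to $S^j_{s,0}\varphi$ and use (14):
$$\|S_{s,0}^{2j}\varphi\|\le\lambda^{2j}e^{-cj+o(j)}\|\varphi\|+C_j\sup_{\mathcal K_j}|\varphi| .$$
The unit ball is totally bounded for the last seminorm, by the Arzelà-Ascoli theorem. Nussbaum's formula [14] expresses the essential spectral radius as the growth rate of the measure of non-compactness of the powers. So $S_{n+i\xi,0}$ has spectral radius at most $\lambda$ and essential spectral radius below $\lambda$.

Next we construct the leading eigenfunction. Put $u_k=\mathbb E|\iota Z_k|^n\ge\lambda^k/(2k+1)$. Then $S^k\varphi_n(\rho)=\mathbb E[\,|\iota Z_k|\,|\rho Z_k|^{n-1}]\le u_k$. For $\beta>0$, concavity gives $n\beta|\iota Z_k||\rho Z_k|^{n-1}\ge\beta^n|\iota Z_k|^n-|\rho Z_k|^n$. Since $\mathbb E|\rho Z_k|^n\le U^2u_k$, the choice $\beta^n=2U^2$ yields $S^k\varphi_n\ge cU^{-C}u_k$.

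The series $\sum_k\zeta^{-k}S^k\varphi_n$ is meromorphic near $\zeta=\lambda$ and diverges as $\zeta\downarrow\lambda$. Its leading Laurent coefficient $h$, normalized by $h(\iota)=1$, satisfies
$$Sh=\lambda h,\qquad cU^{-C}\le h\le1,\qquad\lambda^{-j}S^jU\le Ce^{-cj}U+Ch .\tag{15}$$
For the last bound, insert $1\le\epsilon U+C_\epsilon h$ in (14) and iterate. With (13), it shows that $\lambda^{-j}S^j$ is bounded on $\mathcal B$, which excludes Jordan blocks.

To find the other eigenvalues of modulus $\lambda$, consider the Feller chain $P\varphi=S(h\varphi)/(\lambda h)$. At each step it draws an *input*, made of a step $e\in\{0,\pm1\}$ and a column of weights, with a positive density, and moves to $\rho^e$. It has two properties.

First, by (12) and (15), its mean distance to $\mathcal K_k$ at any time after $k$ is at most $Ce^{-\gamma k}U(\rho)/h(\rho)$. Its laws are therefore tight, and their time averages have invariant limit points $\pi$. These satisfy $\pi(U/h)<\infty$, by (15). Let $\Gamma$ be the union of their supports. Every input maps $\Gamma$ into itself.

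Second, any two states can be *merged*: common inputs bring their values of $\varphi/h$ arbitrarily close, for any given $\varphi\in\mathcal B$. Indeed, draw $k$ inputs as for the chain started at $\iota$. Then $D(\rho^z,\iota^z)\to0$ in mean for every $\rho$, by (12), while $U(\iota^z)$ is bounded in mean.

Suppose now that $S_{n+i\xi,0}\varphi=\lambda e^{i\phi}\varphi$. By (15), $g=\varphi/h$ is bounded. Along the chain, $e^{-ij\phi}(a_1\cdots a_j)^{i\xi}g(\rho_j)$ is a bounded martingale, where the $a_i$ are the one-step values of $a$. It converges, and under $\pi$ the moduli of its increments are stationary, so they vanish. By continuity,
$$a^{i\xi}g(\rho^e)=e^{i\phi}g(\rho)\quad\text{for all }\rho\in\Gamma\text{ and all inputs.}\tag{16}$$
Constant columns all give the same $\rho^e$ while $a$ covers an interval. So $g=0$ on $\Gamma$ if $\xi\ne0$. If $\xi=0$, merging shows that $g$ is constant on $\Gamma$. The constant is zero unless $e^{i\phi}=1$, and in that case we subtract it. Averaging $|g|\le P^j|g|$ over $j$ now gives $g=0$ everywhere.

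Hence $S$ has a simple leading eigenvalue and a spectral gap, and $S_{n+i\xi,0}$ has spectral radius below $\lambda$ for $\xi\neq0$. Near $(n,0)$ the leading eigenvalue $e^{\Psi(s,\theta)}$ is analytic, and it is even in $\theta$ by reflection symmetry. The projection of $\varphi_n$ on $h$ is not zero, so $\Psi(s,0)=\psi(s)$ for real $s$, and $u_k\le C\lambda^k$. Since $|\ln a_0|\le Ck$, the bound (12) and its consequences hold uniformly for real exponents near $n$, with $\alpha$ frozen.

We set $\sigma^2=\partial_\theta^2\Psi(n,0)$. The numbers $\psi''(n)$ and $\sigma^2$ are the asymptotic variances under $\pi$ of the increments $\Xi=\ln a-\psi'(n)$ and $\Xi=e$. Suppose one of them vanishes. Differentiating the spectral decomposition twice shows that the partial sums of $\Xi$ are bounded in $L^2$. Differentiating the eigenvalue equation once gives $g$, with $gh\in\mathcal B$, such that $\Xi+g(\rho^e)-g(\rho)$ is a martingale increment. This martingale is bounded in $L^1$, so its increments vanish as in (16). For $\ln a$, constant columns give a contradiction. For $e$, merging makes $g$ constant on $\Gamma$, which forces $e=0$ for every input. Thus both variances are positive.

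We can now describe the deep valleys. Divide the configurations into *blocks* $B_j=\{jL^2\le x_1<(j+1)L^2\}$. Let $Z=m(B_0)$ and let $\mu$ be the Gibbs measure on $B_0$. By (11),
$$\mathbb E\big[Z^s\mu\big(e^{\sum_y\theta_y(x_y-x_{y-1})}\big)\big]=\sum_{0\le x<L^2}\mathbb E\big[\omega(1,x)^s\,S_{s,\theta_2}\cdots S_{s,\theta_L}\varphi_s(\rho_x)\big].\tag{17}$$
Here $\rho_x$ is the first column, restricted to the block, recentred at $x$ and normalized. Its entries are bounded and $U(\rho_x)\le CL^2$.

Moreover $h(\rho_x)\ge c$. To see this, truncate $\rho_x$ to $[-j,j]$, which gives $h\ge cj^{-C}$. The truncations at $j$ and $j+1$ have the same $a$ during $\lfloor j/2\rfloor$ steps. By (12) their values of $h$ differ by at most $Cje^{-\gamma j/2}$. Summing from a large fixed $j$ proves the claim.

Let $n_L\to n$, $u=e^{L\psi'(n_L)}$, and $s=n_L+i\xi$ with $\xi$ bounded. Take $\theta_y$ real and constant on boundedly many intervals, with $|\theta_y|\le L^{-1/6}$ and $\sum\theta_y^2\le C$. Divide (17) by $L^2e^{L\psi(n_L)}$.

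For small $\xi$ we have $\mathrm{Re}\,\Psi\le\psi(n_L)-c\xi^2+C\theta^2$, and for the other $\xi$ the spectral radius drops. The quotient is therefore $O(e^{-cL^{1/3}})$ when $|\xi|\ge L^{-1/3}$. For smaller $\xi$, the factors due to $\xi$ and $\theta$ in the first $C\ln L$ steps equal $1+o(1)$. By (15), these steps absorb the factor $U(\rho_x)$, and the quotient is $O(e^{-c\xi^2L})$. If $\xi=O(L^{-1/2})$ and $\theta_y=\theta(y/L)/\sqrt L$ for a fixed step function $\theta$, it equals
$$c_L\,u^{i\xi}\exp\Big[-\tfrac12\psi''(n)L\xi^2+\tfrac12\sigma^2\!\int\theta^2\Big]+o(1),$$
where $c\le c_L\le C$ does not depend on $\xi$ or $\theta$.

We invert the Fourier transform against test functions whose transform has compact support, as in Stone's local limit theorem [15]. With $\kappa_L=L^{3/2}e^{-LI(n_L)}$, a constant absorbed in $c_L$, and fixed $0<v<v'$, this gives
$$\kappa_L^{-1}\,\mathbb E\big[\mathbf 1_{\{v\le Z/u\le v'\}}\,\mu(e^{\sum\theta_y(x_y-x_{y-1})})\big]=c_L(v^{-n}-v'^{-n})\,e^{\frac12\sigma^2\int\theta^2}+o(1).\tag{18}$$

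The upper bounds are uniform under translation of the test function. Taking $\theta=\pm|y-y'|^{-1/2}$ between $y$ and $y'$, they control exponential moments of $(x_y-x_{y'})/|y-y'|^{1/2}$ for $|y-y'|\ge L^{1/3}$. Shorter increments are at most $L^{1/3}$. Kolmogorov's chaining gives tightness of the rescaled line. For $H(x)=L^{-1/2}\max_y|x_y-x_1|$ and all $v,p>0$, it also gives
$$\mathbb E\big[\mathbf 1_{\{v\le Z/u\le2v\}}\,\mu(1+H^p)\big]\le C_p\,\kappa_L\,v^{-n_L}.\tag{19}$$
A deep valley thus has a power-law mass and an independent Brownian shape. Brownian shapes under upper-tail conditioning were found earlier in solvable continuum models [16].

Two samples from a deep valley nearly coincide. Let $Z^-(z)$ and $Z^+(z)$ be the weights of all left and right pieces attached to the site $(y,z)$. Then
$$Z^{n_L}\mu(x_y=z)\,\mu(x_y=z')\le[Z^-(z)Z^-(z')]^{n_L/2}\,[Z^+(z)Z^+(z')]^{n_L/2}.$$
The two brackets are independent. In each, the paths from $z$ and $z'$ see independent disorder as long as they have made fewer than $|z-z'|/2$ steps. We use $2\psi(n_L/2)<\psi(n_L)$ on these steps, and Cauchy-Schwarz with the bound on $u_k$ afterwards. The mean is at most $Ce^{L\psi(n_L)-c\min(|z-z'|,L)}$. Summing over $y,z,z'$, the probability that $Z>vu$ and that two samples differ somewhere by more than $L^{1/3}$ is $o(\kappa_L)$.

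Deep valleys do not cluster. Non-adjacent blocks are independent. The part of $B_1$ that depends on the same disorder as $B_0$ has at most $2L$ starting points. By the bound on $u_k$, its mass exceeds $vu/2$ with probability $O(Le^{-LI(n_L)})=o(\kappa_L)$. So two adjacent blocks both exceed $vu$ with probability $o(\kappa_L)$.

Put $R=L^2/\mathbb P(Z>u)$ and draw a Gibbs sample in each block. By Poisson approximation for finitely dependent variables [17], the points $(jL^2/R,\,m(B_j)/u)$ converge to the atoms $(z_i,v_i)$ of $\varrho$. The rescaled samples converge to independent marks $\sigma W_i$. The *core* $\mathcal C_i$, made of the lines of the block within $L^{1/3}$ of the sample, has mass $(v_i+o(1))u$. By (19), the blocks lighter than $\epsilon u$ within a distance $O(R)$ have mean total mass $O(\epsilon^{1-n_L})u$. This completes the statics.

We come to the dynamics. Its Dirichlet form is
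$$E(F)=\sum_{\{x,x'\}}c_{xx'}[F(x)-F(x')]^2,\qquad c_{xx'}=\frac{m(x)m(x')}{2[m(x)+m(x')]},$$
and $E_B$ denotes the sum over moves inside a set $B$. We first show that the barriers in typical regions are subextensive.

The point-to-point free energy $\Lambda$ is a concave, continuous function of the slope on $[-1,1]$ [18]. It is even, so its maximum is $\Lambda(0)=f$. We have $\mathbb E\ln Z_k(0,z)=k\Lambda(z/k)+o(k)$ uniformly in $z$. The upper bound is superadditivity, and the lower bound follows by concatenating pieces with slopes in a fine finite grid.

Fix $\delta>0$ much smaller than $I(n)$. We write $Q$ for any factor bounded by $e^{C_0\delta L}$, with $C_0$ a numerical constant. Choose $J+1$ nearly equidistant indices from $1$ to $L$, with $J$ large and fixed. The heights at these indices form the *skeleton* of a line, and the lines with a given skeleton form a *cell*. Two cells are adjacent if their skeletons differ by one unit at one index.

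A cell, or the union of two adjacent cells, is a product of connected factors of $O(L/J)$ segments. Each factor has $e^{O(L/J)}$ states, with weights within a ratio $e^{O(L/J)}$, so its inverse spectral gap is $e^{O(L/J)}$. By tensorization, such a set $B$ satisfies
$$\sum_{x\in B}m(x)[F(x)-\bar F_B]^2\le Q\,E_B(F),\tag{20}$$
where $\bar F_B$ is the Gibbs average. In particular, the squared difference of the averages on two adjacent cells is at most $QE_B(F)$ divided by the smaller mass.

Every skeleton can be made constant through $O(L)$ adjacent cells. Lower its highest points one at a time down to $x_1$, and then raise its lowest points. No increment ever exceeds, in modulus, the larger of $1$ and its initial modulus. A constant skeleton can be translated one index at a time.

Call a block *good* if the log-mass of each of its cells is within $\delta L$ of the value predicted by $\Lambda$. There are polynomially many cells, and one column changes a log-mass by at most $2/T$. By Azuma's inequality a block is good with probability at least $1-e^{-c(\delta)L}$. Its mass is then $e^{fL}$ up to a factor $Q$. Along the routes just described, the mass never falls below the initial one by more than a factor $Q$, because $\Lambda$ is non-increasing in the modulus of the slope. Summing along them proves (20) for every good block.

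Call a cell *flat* if its increments are at most $L^{2/3}$ in modulus. For every $A$ and large $L$, a flat cell has mass at least $e^{(f-\delta)L}$ except with probability $e^{-AL}$. This is the argument of parallel corridors [19]. Choose $q$ with $\mathbb E\ln Z_q(0,0)\ge q(f-\delta/2)$, and concatenate $q$-step bridges along a corridor of width $2q+1$. One corridor fails with probability $e^{-cL}$. Any fixed number of disjoint corridors can be reached at a cost $e^{-o(L)}$, and they fail independently. We may therefore assume the bound for all flat cells in any exponentially large range.

Let $\mathcal R(z,z')$ be the resistance between two levels, that is, the inverse of the least $E(F)$ with $F=0$ for $x_1\le z$ and $F=1$ for $x_1\ge z'$. It depends only on the disorder within distance $L$ of $[z,z']$, and it never exceeds $e^{CL}(z'-z)$. A chain of flat cells bounds it above by $Qe^{-fL}(z'-z)$. A function that rises by equal jumps in the good blocks bounds it below by $e^{-fL}/Q$ times their number.

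Take multiples $N$ and $N'$ of $L^2$ that are close to $e^{LI(n)/3}$ and $e^{2LI(n)/3}$, and set $r=\mathbb E\,\mathcal R(0,N'+2N)/N'$. Since $\delta$ is arbitrary, $r=e^{-fL+o(L)}$. We now fix $u$ by
$$R\,r\,u=t_w .\tag{21}$$
The left side is continuous and increasing in $u$. By (18) and (19), it equals $e^{Lb(n')+o(L)}$ at $u=e^{L\psi'(n')}$. So the solution has $n_L\to n$ and $R=e^{LI(n)+o(L)}$. In units of $t_w$, the dynamics has the form $\mathcal E=RrE$ on $L^2(m/u)$, whose norm we denote by $\|\cdot\|_2$.

We next show that $\mathcal E$ approaches $\int F'^2$, in the manner of Mosco convergence [20]. The estimates (22)-(25) below hold for $|x_1|\le Re^{\delta L}$, on a disorder event of probability at least $1-e^{-cL}$.

Let $\hat F(z)$ be the average of $F$ on the cell with constant skeleton $\lfloor zR\rfloor$. Let $B$ be a flat cell or a good block within $O(N')$ of that level. Applying (20) and Cauchy-Schwarz along a chain of $O(N')$ flat cells gives
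$$\frac1{m(B)}\sum_{x\in B}m(x)[F(x)-\hat F(z)]^2\le Q\frac{N'}R\,\mathcal E(F)\le e^{-cL}\mathcal E(F).\tag{22}$$

The resistances $\mathcal R_i=\mathcal R(iN'-N,(i+1)N'+N)$ are finitely dependent, with mean $rN'$ and variance at most $Q(rN')^2$. By Kolmogorov's maximal inequality, their partial sums equal $r$ times the distance, up to $rRe^{-cL}$. The same holds for abutting intervals of length $N'+2N$. By independence, at least half of the blocks in each window $[iN'-N,iN'+N]$ are good.

Given $F$, choose in each window the good block of least energy. On its middle level, replace $F$ by its block average $F_i$. By (20) this raises $E(F)$ by at most $QL^2E(F)/N$. Therefore
$$\sum_i(F_{i+1}-F_i)^2/\mathcal R_i\le(1+o(1))E(F).$$
With (22) and Cauchy-Schwarz on the intervals of an arbitrary partition, we find
$$|\hat F(z)-\hat F(z')|^2\le C(|z-z'|+e^{-cL})\,\mathcal E(F),\qquad\liminf_L\mathcal E(F_L)\ge\int F'^2\ \text{ if }\hat F_L\to F .\tag{23}$$

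Conversely, let $G$ be Lipschitz and supported well inside the range. Let $\zeta_i$ be the signed cumulative resistance of the abutting intervals, divided by $Rr$. Put $G_L=G(\zeta_i)$ on the level $i(N'+2N)$ and extend it harmonically between levels. Cauchy-Schwarz and the maximum principle give
$$\mathcal E(G_L)=\sum_i\frac{[G(\zeta_{i+1})-G(\zeta_i)]^2}{\zeta_{i+1}-\zeta_i}\le\int G'^2,\qquad|G_L(x)-G(x_1/R)|\le e^{-cL}\sup|G'| .\tag{24}$$

The initial configuration $x^0$ needs separate care, since its weight may be far below the typical one. Choose $\epsilon<\min(\delta,c(\delta))$, so that all blocks within distance $e^{\epsilon L}$ of the origin are good. Let $\mathcal G$ be any set that carries half the mass of each of them. We claim that the line hits $\mathcal G$ within a time $Q$, except with probability $e^{-L}$.

A function vanishing on $\mathcal G$ satisfies $\sum_BmF^2\le QE_B(F)$ on these blocks. The process killed on $\mathcal G$ and outside the region thus decays in $L^2(m)$ at rate $1/Q$. All mass ratios are at most $e^{CL}$, so it is killed within a time $CLQ$ with the required probability.

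It remains to bound the probability $F(x)$ of leaving the region before hitting $\mathcal G$. This function is harmonic in the region wherever it is non-zero. If $\chi$ is the indicator of the blocks with $|j|\le i$, then $E(F,\chi^2F)=0$, that is,
$$E(\chi F)=\sum c_{xx'}F(x)F(x')[\chi(x)-\chi(x')]^2 .$$
Hence the increasing sequence $e_i=\sum_{|j|\le i}E_{B_j}(F)$ obeys $e_{i-1}\le Q(e_{i+1}-e_{i-1})$. Most blocks are also good for a parameter $\delta'\ll\epsilon$, so for most $i$ we may replace $Q$ by $e^{\epsilon L/4}$. Iterating over the $e^{\epsilon L}/L^2$ indices makes $e_0$, and with it $F(x^0)$, doubly exponentially small. This proves the claim.

Now let $g$ take values in $[0,1]$ and have finite support. Let $F_\tau(x)$ be the thermal mean of $g$ at time $\tau t_w$ for a line started at $x$, where now $\tau>0$. The spectral theorem gives
$$\mathcal E(F_\tau)\le\|g\|_2^2/\tau,\qquad\mathcal E(\partial_\tau F_\tau)\le\|g\|_2^2/\tau^3,\qquad\|\partial_\tau F_\tau\|_2\le\|g\|_2/\tau .$$
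Apply (22) to $F_\tau$ and $\partial_\tau F_\tau$ and integrate in time. This shows that the set where $|F_{\tau'}-\hat F_{\tau'}(0)|\le e^{-cL}\|g\|_2$ for all $\tau'\in[\tau/2,\tau]$ can serve as $\mathcal G$. The strong Markov property yields
$$F_\tau(x^0)=\hat F_{\tau'}(0)+O\big(e^{-cL}(1+\|g\|_2)\big)\quad\text{for some }\tau'\in[\tau-e^{-cL},\tau].\tag{25}$$

We are ready to take the limit. Using subsequences and Skorokhod's representation, assume that the valleys converge almost surely. Suppose that $g=g_L$ is supported in $|x_1|\le CR$ and tends in mean square to a constant $g(z_i)$ on each core.

By (23), $\hat F_\tau(z)$ is asymptotically equicontinuous in $z$. It is also equicontinuous in $\tau>0$: (22) bounds $\partial_\tau\hat F_\tau$ at one core, and (23) then bounds it on compact sets. Let $F^\infty_\tau(z)$ be a limit point. By (22), $F_\tau\to F^\infty_\tau(z_i)$ in mean square on each core.

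Apply the second part of (23) to $G_L+\beta F_\tau$, use (24), and let $\beta\to0^\pm$. This gives $\mathcal E(F_\tau,G_L)\to\int(F_\tau^\infty)'G'$. The mass outside finitely many cores is locally negligible, so the evolution equation passes to the limit:
$$\int(F^\infty_\tau-g)\,G\,d\varrho=-\int_0^\tau d\tau'\int(F^\infty_{\tau'})'\,G'\,dz .$$
By Fatou's lemma, $F^\infty$ is bounded in $L^2(\varrho)$ and its energy is integrable in time. Compactly supported $G$ are dense in the form domain, since cutting off a bounded function at scale $K$ costs an energy $O(1/K)$. The solution is therefore unique, and $F^\infty_\tau(z)$ is the mean of $g(Y_\tau)$ for $Y_0=z$. By (25), $F_\tau(x^0)\to F^\infty_\tau(0)$.

We use this twice. First we evolve the indicator of $\mathcal C_j$ for a time $\tau-1$. Then we multiply the result by the indicator of $\mathcal C_i$ and evolve for a time $1$. Given the disorder,
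$$\mathrm{Prob}\big(x(t_w)\in\mathcal C_i,\ x(t)\in\mathcal C_j\big)\to\mathrm{Prob}(Y_1=z_i,\ Y_\tau=z_j\mid\varrho).$$
The right sides add up to one. If $i=j$, the two lines differ by at most $2L^{1/3}$. If $i\ne j$, their centred and rescaled difference tends to $\sigma(W_j-W_i)$ minus its mean. The marks are independent of $(\varrho,Y)$. This proves (6) and the convergence of the position.

Finally we bound the moments. Fix $p$, let $1\le A\le\sqrt L$, and put $K=A^{2p}$. Take $G(z)=(1-|z|/K)_+$ and $g=G_L\mathbf 1_{\{H\le A\}}$. The probability that $H>A$ at time $\tau t_w$ is at most $1-F_\tau(x^0)$. For $\tau'$ near $\tau$, the spectral theorem and (24) show that $G_L-F_{\tau'}$ has squared norm and energy at most $C\eta^2$, where
$$\eta^2=1/K+\|G_L\mathbf 1_{\{H>A\}}\|_2^2 .$$

Let $z_*R$ be the position of the nearest block whose flat cells have total mass at least $u$. By (18) and independence, $z_*$ has an exponential tail. By (22) and (23),
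$$1-\hat F_{\tau'}(0)\le C\eta(1+|z_*|^{1/2})+e^{-cL}.$$
Outside an event of probability $C/K$, no block within $2KR$ has mass above $K^{3/n}u$. There (19), with a large enough power of $H$, bounds the mean of $\eta^2$ by $C/K$ and the mean of $\|g\|_2^2$ by a power of $L$. Using (25), we get $\mathrm{Prob}(H>A)\le C_pA^{-p}$. Since $H\le\sqrt L$, all moments of $H$ are bounded at both times, and the proof is complete.

The two terms of (8) have a simple meaning in the free-energy landscape. The valleys that hold the line are exceptionally favourable along their whole length. Thermal motion inside one of them is negligible on the scale $\sqrt L$, and this produces the delta peak. The shape of such a valley decorrelates along the line, so a change of valley produces the EW law, with $\langle w^2\rangle\propto L$ instead of $L^{4/3}$. An EW distribution at saturation therefore need not signal that disorder is irrelevant. The two situations can be told apart before saturation, where (8) gives
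$$\langle w^4\rangle/\langle w^2\rangle^2\to\frac9{5\nu_2}.$$
This ratio diverges as $\nu_2\to0$, whereas the distribution of the clean line becomes narrow [1,4].

In conclusion, we have proved the scaling form (1) for a disordered line in a late aging regime and found its scaling function in closed form. Temperature and waiting time enter only through the amplitude $\sigma^2$ and the trap exponent $n$, both fixed by the statics. They disappear when the distribution is expressed through $\nu_2$.

We expect that $b_0=0$, so that the window includes arbitrarily small exponential rates, but we have not shown it. Times that are subexponential in $L$, where the line is still building internal correlations, are beyond this method. It would also be interesting to treat a vortex line with two transverse directions. There we conjecture that (8) survives, with the two-component EW law and with $\mathcal A_n$ replaced by the arcsine aging function of Bouchaud's model [7].
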